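# An elementary proof of the closure theorem and the martingale representation formula for integer-valued random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blacque-Florentin and Cont proved that the pathwise derivative with respect to a continuous local martingale and an integer-valued random measure is closable. Its closure inverts the stochastic integral and gives the integrands of every square-integrable martingale. We prove this in the same generality without quoting any result on stochastic integration. The main step is a Gram–Schmidt induction on integrands, which proves completeness and density together and needs no special treatment of degenerate covariation. As a by-product, we remove the compatibility hypothesis from their pathwise formula for the jump integrand.

## 1. Known proofs and what is new

The orthogonal decomposition of a square-integrable martingale goes back to Kunita and Watanabe [10]. For a continuous local martingale $X$ and a compensated random measure $J-\mu$, the standard treatment is Jacod and Shiryaev [9, §III.4]. Di Nunno [4] studied the integrand as a non-anticipating derivative. For continuous martingales, Cont and Fournié [2] identified it with the closure of Dupire's vertical derivative [6]. For counting processes with an intensity, there is a recent approach through Malliavin calculus [8].

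The result considered here is the main theorem of Blacque-Florentin and Cont [1, Theorems 3.4 and 3.7]. We use the numbering of the 2026 revision, which contains the simplest proof known to us. The approach of [9, §III.4] gives the decomposition but not the closure statement. It also needs a predictable matrix density and the theory of purely discontinuous martingales.

The theorem rests on three facts, and we simplify their proofs as follows.

| Fact | Proof in [1] | Proof here |
|---|---|---|
| The integrand space is complete | Predictable matrix density of $[X]$, its square root, and measurability of the Moore–Penrose inverse | One induction on the coordinates (Lemma 3) |
| The core is dense | Truncation, comparison with a trace norm, and a diagonal argument | The same induction |
| The integral is an isometry | Jump brackets, pure discontinuity, the Itô isometry, and the $L^2$ construction of [9, Ch. II] | Needed only on the core, where optional stopping and one Stieltjes identity give it (Lemma 2) |

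Thus two of the three arguments become one, and all the matrix analysis disappears. The stochastic integral is constructed during the proof. Apart from the defining properties of $[X]$ and $\mu$, we use only:

- optional stopping, Doob's inequality and $L^2$ martingale convergence;
- basic measure theory, including completeness of scalar $L^2$ spaces;
- orthogonal projection onto a complete subspace of an inner product space.

The devices themselves are classical. Gram–Schmidt orthogonalization is applied to martingales in [10] and [3], once integrals are available. We apply it to integrands, before any integral is defined. By contrast, the standard completeness proofs for $L^2$ of a matrix measure use a matrix density [5, Theorem XIII.5.10], [12]. Identity (5) below is a classical formula for finite-variation martingales (see [11]), and we prove it. Lemma 1 and the concluding Hilbert space step are condensed from [1]. The step-function computation in Lemma 2 is Itô's [7].

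Section 4 gives one further result, which is not needed for the main theorem.

## 2. Setting and statement

The setting is that of [1].

### Histories and pathwise derivatives

Fix $T<\infty$ and a standard Borel space $(E,\mathcal E)$. A history is $\omega=(x,j,a,q)$, where:

- $x$ is a càdlàg path in $\mathbb R^d$;
- $j$ is a $\sigma$-finite integer-valued measure on $(0,T]\times E$ with $j(\{t\}\times E)\le1$ for all $t$;
- $a$ is a positive measure with $a(\{t\}\times E)=0$ for all $t$;
- $q$ is a continuous increasing matrix path with $q_0=0$.

Initial and auxiliary coordinates are allowed, and are never perturbed.

Write $\omega^t$ for the history stopped at $t$. Put $\omega^{t-}=(x^{t-},j^{t-},a^t,q^t)$, where $x^{t-}$ is frozen at $x(t-)$ from time $t$ on, and $j^{t-}$ is the restriction of $j$ to $(0,t)\times E$. For $v\in\mathbb R^d$ and $\kappa=0$ or $\kappa=\delta_{(t,z)}$, put
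$$\omega^{t-}\oplus(v,\kappa)=(x^{t-}+v\mathbf 1_{[t,T]},\ j^{t-}+\kappa,\ a^t,\ q^t).$$
A non-anticipative functional is a jointly measurable real function $F$ with $F(t,\omega)=F(t,\omega^t)$. Its pathwise derivative $\nabla F=(\nabla_XF,\nabla_JF)$ is given by
$$\nabla_XF(t,\omega)=\nabla_vF\bigl(t,\omega^{t-}\oplus(v,0)\bigr)\big|_{v=0},$$
$$\nabla_JF(t,z,\omega)=F\bigl(t,\omega^{t-}\oplus(0,\delta_{(t,z)})\bigr)-F(t,\omega^{t-}).$$

Let $(\mathcal F^0_t)$ be the coordinate filtration. The predictable $\sigma$-field $\mathcal P$ on $\Omega\times(0,T]$ is generated by the *rectangles* $\Gamma\times(s,t]$ with $\Gamma\in\mathcal F_s^0$. The values of a predictable field up to time $t$ depend only on $\omega^{t-}$.

### The probability measure

Let $(\mathcal F_t)$ be the usual augmentation under a probability $\mathbb P$. Under $\mathbb P$ the coordinates are $(X,J,\mu,[X])$. Here $X$ is a continuous local martingale with $X_0=0$, the process $XX^\top-[X]$ is a local martingale, and $\mu$ is the compensator of $J$:
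$$\mathbb E\int g\,dJ=\mathbb E\int g\,d\mu=:\int g\,dm\qquad\text{for predictable }g\ge0. \tag{1}$$
We assume that $m$ is $\sigma$-finite on $\mathcal P\otimes\mathcal E$. Together with the conditions on $j$ and $a$, this is Assumption 3.1 of [1].

As in [1], we use $\mathcal P\otimes\mathcal E$-measurable versions of fields that are predictable for the augmented filtration. Such versions exist by a monotone class argument. Indeed, each $\Gamma\in\mathcal F_s$ differs by a null set from some $\Gamma'\in\mathcal F^0_{s+}$, and $\Gamma'\times(s,t]=\bigcup_n\Gamma'\times(s+\frac1n,t]$ lies in $\mathcal P$.

Let $\mathcal M$ be the Hilbert space of càdlàg square-integrable martingales null at $0$, with $\langle Y,Z\rangle=\mathbb E[Y_TZ_T]$.

### Integrands

Let $h=(\phi,\psi)$ consist of a predictable $\mathbb R^d$-valued process and a predictable real field. Its *energy measure* on $\mathcal P$ is
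$$\nu_h(A)=\mathbb E\int\mathbf 1_A\,\phi^\top d[X]\,\phi+\mathbb E\int\mathbf 1_A\,\psi^2\,d\mu .$$
Here $\phi^\top d[X]\,\phi$ is the positive measure that equals $\sum_{i,l}\phi^i\phi^l\,d[X]^{il}$ on every set where $\phi$ is bounded.

Let $\|h\|^2$ be the total mass of $\nu_h$. Let $H$ be the inner product space of pairs of finite energy, modulo those of zero energy. Directly from the definition, for a real predictable process $f$ and $A\in\mathcal P$,
$$\|fh\|^2=\int f^2\,d\nu_h,\qquad \langle\mathbf 1_Ah,h'\rangle=\langle h,\mathbf 1_Ah'\rangle. \tag{2}$$

Put $\tau_n=\inf\{t:\operatorname{tr}q_t\ge n\}\wedge T$. The *core* $S$ consists of the pairs $(\phi,\psi)$ such that:

- $\phi$ is a finite sum of processes $\xi\,\mathbf 1_{(s\wedge\tau_n,\,s'\wedge\tau_n]}\,e_i$, with $s<s'$ and $\xi$ bounded and $\mathcal F_s^0$-measurable;
- $\psi$ is bounded and vanishes outside a set of finite $m$-measure.

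For $h\in S$, define
$$F_h(t,\omega)=\int_0^t\phi\cdot dx+\int_{(0,t]\times E}\psi\,d(j-a).$$
The first term is a finite sum of weighted increments of $x$. The second is a difference of Lebesgue integrals, and is set to zero unless both converge absolutely. They do so almost surely, because (1) gives $\mathbb E\int|\psi|\,d(J+\mu)=2\int|\psi|\,dm<\infty$.

### The theorem

**Theorem** (Blacque-Florentin and Cont).

**(a)** The space $H$ is complete and $S$ is dense in it. The map $h\mapsto F_h$ extends uniquely to a linear isometry $I:H\to\mathcal M$.

**(b)** The range $\mathcal I=I(H)$ is closed, and $\mathcal D_0=I(S)$ is dense in it. The pathwise derivative $\nabla^0:\mathcal D_0\to H$, given by $\nabla^0(Ih)=\nabla F_h$, is well defined and closable. Its closure $\nabla^{\mathbb P}=(\nabla_X^{\mathbb P},\nabla_J^{\mathbb P})$ has domain exactly $\mathcal I$ and is the bijective isometry $I^{-1}:\mathcal I\to H$.

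**(c)** Extend $\nabla^{\mathbb P}$ by zero on $\mathcal I^\perp$. Then $\nabla^{\mathbb P}=I^*$, that is,
$$\mathbb E[Y_T(Ih)_T]=\langle\nabla^{\mathbb P}Y,h\rangle\qquad(Y\in\mathcal M,\ h\in H). \tag{3}$$
Every square-integrable martingale has a unique decomposition $Y=Y_0+Ih+N$ with $h\in H$ and $N\in\mathcal I^\perp$. Its integrand is $h=\nabla^{\mathbb P}Y:=\nabla^{\mathbb P}(Y-Y_0)$, and
$$\mathbb E[(Y_T-Y_0)^2]=\|\nabla^{\mathbb P}Y\|^2+\mathbb E[N_T^2]. \tag{4}$$
The residual $N$ vanishes for every $Y$ if and only if $(X,J-\mu)$ has the square-integrable predictable representation property.

The usual $L^2$ stochastic integral is continuous on $H$ and equals $F_h$ on $S$, so it coincides with $I$. The proof does not use this identification. In the usual notation, (c) reads
$$Y_t=Y_0+\int_0^t\nabla_X^{\mathbb P}Y\cdot dX+\int_{(0,t]\times E}\nabla^{\mathbb P}_JY\,d(J-\mu)+N_t .$$

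## 3. Proof

**Lemma 1.** *If $h=(\phi,\psi)\in S$, then $\nabla F_h=h$ on every history with $\int|\psi|\,d(j+a)<\infty$.*

*Proof.* A perturbation at time $t$ does not change $\omega^{t-}$, so it does not change the integrands on $(0,t]$. Hence
$$F_h\bigl(t,\omega^{t-}\oplus(v,\kappa)\bigr)=F_h(t,\omega^{t-})+\phi_t(\omega)\cdot v+\int\psi(\cdot,\cdot,\omega)\,d\kappa ,$$
with all integrals absolutely convergent. Both derivatives can be read from this formula. ∎

**Lemma 2.** *If $h\in S$, then $F_h\in\mathcal M$ and $\|F_h\|=\|h\|$.*

*Proof.* Write $F_h=U+V$, with $U=F_{(\phi,0)}$ and $V=F_{(0,\psi)}$.

Order the endpoints occurring in $\phi$ as stopping times $\rho_0\le\dots\le\rho_r$. Then $\phi=\sum_l\eta_l\mathbf 1_{(\rho_l,\rho_{l+1}]}$, with $\eta_l$ bounded and $\mathcal F_{\rho_l}$-measurable. Since $\operatorname{tr}[X]_{\rho_r}$ is bounded, Doob's inequality shows that $X$ and $XX^\top-[X]$, stopped at $\rho_r$, are true martingales. By optional stopping, $U$ is a continuous martingale, and the variables $\eta_l\cdot(X_{\rho_{l+1}}-X_{\rho_l})$ are orthogonal with second moments $\mathbb E[\eta_l^\top([X]_{\rho_{l+1}}-[X]_{\rho_l})\eta_l]$. Thus $\|U\|=\|(\phi,0)\|$.

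The process $V$ is a martingale, by (1) applied to $\mathbf 1_{\Gamma\times(s,t]}\psi^\pm$ with $\Gamma\in\mathcal F_s$. Its jump at an atom $(t,z)$ of $J$ is $\psi(t,z)$. Let
$$\sigma_n=\inf\Bigl\{t:\int_{(0,t]\times E}|\psi|\,d(J+\mu)\ge n\Bigr\}\wedge T .$$
The stopped martingale $V^n=V_{\cdot\wedge\sigma_n}$ has total variation at most $n+\sup|\psi|$. For $Y\in\mathcal M$ and a partition $(t_i)$ of $[0,T]$, orthogonality of increments gives
$$\mathbb E[Y_TV_{\sigma_n}]=\mathbb E\int_{(0,T]}\sum_i(Y_{t_{i+1}}-Y_{t_i})\mathbf 1_{(t_i,t_{i+1}]}(t)\,dV^n_t .$$
As the mesh tends to zero, the integrand tends pointwise to $\Delta Y_t$. It is bounded by the integrable variable $2\sup|Y|$. Since $\mu$ does not charge the countably many jump times of $Y$, dominated convergence gives
$$\mathbb E[Y_TV_{\sigma_n}]=\mathbb E\int_{(0,\sigma_n]\times E}\Delta Y_t\,\psi(t,z)\,J(dt,dz). \tag{5}$$

Take $Y=V^n$. By (1), $\mathbb E[V_{\sigma_n}^2]$ increases to $\int\psi^2dm$. Almost surely $\sigma_n=T$ for large $n$, so the $L^2$-bounded martingale $(V_{\sigma_n})_n$ converges to $V_T$ in $L^2$. Hence $\|V\|=\|(0,\psi)\|$.

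Now take $Y=U$. It has no jumps, so $\langle U,V\rangle=0$. Therefore $\|U+V\|^2=\|h\|^2$. ∎

**Lemma 3.** *The space $H$ is complete and $S$ is dense in it.*

*Proof.* Let $\overline S$ be the closure of $S$ in $H$. Let $H_k$ consist of the elements having a representative with $\phi^i=0$ for all $i>k$. We show by induction that $H_k$ is complete and contained in $\overline S$. The case $k=d$ is the lemma.

The claim holds for $H_0=L^2(m)$, because $S$ contains its simple functions. Assume it for $H_{k-1}$.

*Choose one new direction.* The predictable process $w=\sum_{n\ge1}2^{-n}\mathbf 1_{(0,\tau_n]}$ is strictly positive on $(0,T]$, since $\tau_n=T$ for large $n$. Also $(we_k,0)\in\overline S$, since $\|(\mathbf 1_{(0,\tau_n]}e_k,0)\|\le\sqrt n$. Subtract from $(we_k,0)$ its orthogonal projection onto the complete subspace $H_{k-1}$. This gives a pair $u$, with $k$-th coordinate $w$ and later coordinates zero, such that
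$$u\in\overline S,\qquad u\perp H_{k-1}.$$

*Take its multiples.* By (2), the map $f\mapsto fu$ is an isometry from $L^2(\nu_u)$ onto a subspace $L$ of $H_k$. In particular, $L$ is complete.

If $A$ is a rectangle, multiplication by $\mathbf 1_A$ preserves $S$ and $H_{k-1}$. By (2) it is a symmetric contraction. Therefore $\mathbf 1_Au\in\overline S$ and $\mathbf 1_Au\perp H_{k-1}$. The rectangles form a generating $\pi$-system containing the whole space, and $\nu_u$ is finite, so their indicators span a dense subspace of $L^2(\nu_u)$. Hence $L\subset\overline S$ and $L\perp H_{k-1}$. The orthogonal sum $H_{k-1}\oplus L$ is thus complete and contained in $\overline S$.

*This sum is all of $H_k$.* Let $h=(\phi,\psi)\in H_k$, with $\phi^i=0$ for $i>k$. Put $f=\phi^k/w$ and $A_n=\{|f|\le n\}$. Then $\mathbf 1_{A_n}fu\in L$. The difference $\mathbf 1_{A_n}h-\mathbf 1_{A_n}fu$ has finite energy and zero $k$-th coordinate, so it lies in $H_{k-1}$. Hence $\mathbf 1_{A_n}h\in H_{k-1}\oplus L$. Finally,
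$$\|h-\mathbf 1_{A_n}h\|^2=\nu_h(A_n^c)\to0,$$
and a complete subspace is closed. So $h\in H_{k-1}\oplus L$. ∎

**Proof of the theorem.** Lemmas 2 and 3 give (a).

Since $I$ is injective, Lemma 1 shows that $\nabla^0$ is well defined, with graph $\{(Ih,h):h\in S\}$. The linear maps $h\mapsto Ih$ and $h\mapsto(Ih,h)$ multiply norms by $1$ and $\sqrt2$ respectively. Each therefore maps the complete space $H$ onto a closed subspace in which the image of $S$ is dense. So $\overline{\mathcal D_0}=\mathcal I$, and the closure of the graph of $\nabla^0$ is the graph of $I^{-1}$. This proves (b).

Orthogonal projection onto $\mathcal I$ gives the unique decomposition $Y-Y_0=Ih+N$, and $\nabla^{\mathbb P}Y=h$ by (b). For $h'\in H$,
$$\langle Y-Y_0,Ih'\rangle=\langle Ih,Ih'\rangle=\langle h,h'\rangle,$$
which is (3). Pythagoras' theorem gives (4). The residual always vanishes exactly when $\mathcal I=\mathcal M$, which is the representation property. ∎

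**Remarks.**

1. The only division in Lemma 3 is by the positive weight $w$. Degeneracy of $[X]$ merely makes $\nu_u$ vanish on some sets. For example, if $X^1=X^2$, the second step gives $u=(w(e_2-e_1),0)$ and $L=\{0\}$.

2. Lemmas 2 and 3 do not use the structure of the history space. As in [1], the assertions that do not mention pathwise derivatives therefore hold on any filtered space with the usual conditions carrying such $X$, $J$ and $\mu$. Take $\mathcal F_t^0=\mathcal F_t$ and $\nabla^0(Ih)=h$.

## 4. The compatibility hypothesis is automatic

Proposition 3.10 of [1] identifies $\nabla_J^{\mathbb P}Y$ with the jump derivative of a functional $F$ representing $Y$. It assumes that $\nabla_JF$ is predictable and that $F(t,\omega^{t-})=Y_{t-}$ at every atom of $J$. On the basic history space, both assumptions can be dropped.

**Proposition.** *Suppose the histories have no auxiliary coordinates (an initial coordinate is allowed). Let $F$ be any non-anticipative functional such that $Y_t=F(t,\cdot)$ is almost surely càdlàg and is a square-integrable martingale. Then $\nabla_J^{\mathbb P}Y=\nabla_JF$ $m$-almost everywhere.*

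*Proof.* The evaluations $x^{t-}(r)$, $j^{t-}(C)$, $a^t(C)$ and $q^t(r)$ are adapted and left-continuous in $t$, hence predictable. Inserting a mark adds $\mathbf 1_C(t,z)$ to $j^{t-}(C)$. By composition with the measurable map $F$, both $F^-(t,\omega)=F(t,\omega^{t-})$ and $g=\nabla_JF$ are predictable.

Almost surely, $\omega^{t-}=\omega^t$ and $Y_{t-}=Y_t$ for all but countably many $t$. The predictable set $\{F^-\ne Y_-\}$ therefore has countable time sections, and $\mu$ does not charge it. By (1), almost surely $J$ does not charge it either. At an atom $(t,z)$ of $J$ we have $\omega^t=\omega^{t-}\oplus(0,\delta_{(t,z)})$, so
$$g(t,z)=Y_t-F^-(t)=\Delta Y_t .$$

Let $B$ be a predictable set of finite $m$-measure on which $g$ is bounded. Apply (5) to $Y-Y_0$ and $\psi=\mathbf 1_B$, and let $n\to\infty$. By (3) and (1),
$$\int_B\nabla^{\mathbb P}_JY\,dm=\mathbb E\int\mathbf 1_B\,g\,dJ=\int_Bg\,dm .$$
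Countably many such sets cover the space, and their predictable subsets are of the same kind. The two fields therefore agree $m$-almost everywhere. ∎

With auxiliary coordinates, the same proof applies whenever $F^-$ and $\nabla_JF$ are predictable.
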